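\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\lk}{lk}

\title[Iterated knotification and the Dwyer number]{Iterated Knotification and the Dwyer Number of Knots in 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Dwyer number is a concordance invariant of knots in $3$-manifolds, modeled on the first non-vanishing Milnor invariant of a link. Kuzbary used it to find infinite families of null-homotopic knots in $\#^\ell S^1\times S^2$ that have trivial algebraic self-linking number and are slice in $\natural^\ell D^2\times S^2$, yet are not concordant to the unknot. We give a short proof of this theorem. We knotify the Hopf link repeatedly and follow a single relator, which moves two steps down the lower central series each time. The proof needs no gropes, surface systems, or known values of Milnor's invariants. We also give short proofs that the Dwyer number is a concordance invariant and that it measures the depth of the longitude.
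\end{abstract}

\maketitle

\section{Introduction}

Two oriented knots in a closed, oriented $3$-manifold $M$ are concordant if they are the two ends of a smoothly embedded annulus in $M\times I$. They are almost-concordant, in the terminology of Celoria \cite{Cel}, if they become concordant once a suitable local knot is tied into each. Write $G(K)$ for the fundamental group of the exterior of a knot or link $K$, and write $G_1=G$, $G_{m+1}=[G,G_m]$ for the lower central series of a group $G$. For links in $S^3$, the quotients by this series give Milnor's concordance invariants \cite{Mil,Cas}. Kuzbary \cite{Kuz} carried this idea over to knots in $M$ by defining the Dwyer number $D(K,\gamma)$ of a knot $K$ relative to a reference curve $\gamma$. We consider two questions about this invariant.

\begin{itemize}
\item \textit{How little machinery is needed to establish its basic properties?}
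\item \textit{Can knots with large Dwyer number be built directly, without a supply of links whose Milnor invariants are already known?}
\end{itemize}

We reprove the three theorems announced in the introduction of \cite{Kuz}. Our main concern is the last of them, the realization theorem, toward which the other two are directed. The first is invariance.

\begin{restatable*}{thm}{invariance}\label{thm:invariance}
For every closed, oriented $3$-manifold $M$, the number $D(K,\gamma)$ depends only on the concordance class of $K$ in $M\times I$, and in fact only on its almost-concordance class.
\end{restatable*}

The proof is the classical argument of Stallings, together with the observation that the homomorphism chosen in the definition of $D(K,\gamma)$ has no effect on its value.

Put $M_\ell=\#^\ell S^1\times S^2$, with $\ell\ge1$. For a null-homologous knot $K\subset M_\ell$ one takes $\gamma$ to be the unknot and writes $D(K)$. A \emph{surgery link} for $K$ is a link $L=(L_0,\dots,L_\ell)$ in $S^3$ such that $(L_1,\dots,L_\ell)$ is an unlink and $0$-surgery on this unlink turns $L_0$ into $K$.

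\begin{restatable*}{thm}{longitude}\label{thm:longitude}
Let $K\subset M_\ell$ be null-homologous, with surgery link $L$, and let $q\ge3$. The following are equivalent.
\begin{enumerate}
\item $D(K)=q-1$.
\item The longitude of $K$ belongs to $G(K)_{q-1}\setminus G(K)_q$.
\item The first non-vanishing Milnor invariant of $L$ has weight $q$.
\end{enumerate}
\end{restatable*}

This combines Theorems 4.5 and 4.8 of \cite{Kuz}, with a shift of index explained in Remark \ref{rem:index}. We deduce it from the cyclic symmetry of Milnor's invariants by linear algebra. It is not used in our proof of the main theorem, which is the following.

\begin{restatable*}{thm}{realization}\label{thm:realization}
For every $\ell\ge1$ there are null-homotopic knots $P_3,P_4,\ldots$ in $M_\ell$ such that each $P_n$ has trivial algebraic self-linking number, bounds a smooth, properly embedded disk in $\natural^\ell D^2\times S^2$, and satisfies $D(P_n)=2n-1$. No $P_n$ is concordant, or even almost-concordant, to the unknot or to another member of the family.
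\end{restatable*}

The proof in \cite[Theorem 4.10]{Kuz} has two parts. It first converts Dwyer numbers into Milnor invariants, using the longitude theorem and the results of Freedman and Teichner on gropes \cite{FT}. It then appeals to Cochran's surface system calculations \cite{Coc} for a family of link diagrams, with a further calculation when $\ell>1$.

We avoid both parts by constructing the examples differently. Knotification, due to Ozsv\'ath and Szab\'o \cite{OS}, turns a two-component link into a knot in $S^1\times S^2$. A surgery link for that knot again has two components, so the operation can be repeated. On the link group, knotification does nothing more than make the two meridians conjugate. The Dwyer numbers are therefore found by making the substitution $y\mapsto yxy^{-1}$ in one commutator. The self-linking number is the linking number of the preceding link, and sliceness is arranged at the end by a local knot. The only homological algebra needed is the five-term exact sequence.

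Several other works distinguish knots of this kind. Friedl, Nagel, Orson and Powell \cite{FNOP} found infinitely many almost-concordance classes of null-homotopic knots in every $M\ne S^3$. Davis, Nagel, Park and Ray \cite{DNPR} found infinitely many concordance classes of slice knots in $S^1\times S^2$. Neither statement prescribes the self-linking number. Schneiderman's Whitney tower invariant $\tau_1$ \cite{Sch10} does separate knots with trivial self-linking number. That route rests on the homotopy invariance of $\tau_1$ and does not give Dwyer numbers. Stees \cite{Ste} has placed the Dwyer number within a general theory of Milnor invariants in $3$-manifolds.

\subsection{Future Questions}
\begin{enumerate}
\item Theorem \ref{thm:realization} realizes every odd integer at least $5$. Which even integers are Dwyer numbers of null-homotopic knots in $S^1\times S^2$ with trivial self-linking number?
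\item For which other $3$-manifolds does the depth of the longitude determine the Dwyer number?
\end{enumerate}

\subsection{Acknowledgments}
The Dwyer number and the three theorems are Kuzbary's, and the relevance of knotification was already pointed out in \cite{Kuz}. The lemmas of Section \ref{sec:background} are due to Stallings, Dwyer and Milnor, and the proofs included there are standard. The description of $D(K,\gamma)$ by nilpotent quotients appears in \cite[Proposition 3.9]{Kuz} and is discussed in \cite[Section 8.3.2]{Ste}. Two-component links with arbitrarily deep first non-vanishing invariants go back to Milnor \cite{Mil}. Raising this depth by a geometric operation is an idea used by Cochran \cite{Coc} with Bing doubling, and by Meilhan and Yasuhara \cite{MY} with Whitehead doubling.

\subsection{Outline}
Section \ref{sec:background} collects the classical material. Section \ref{sec:concordance} defines the Dwyer number and proves its invariance. Section \ref{sec:sums} treats knots in $M_\ell$ and proves the other two theorems.

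\section{Background}\label{sec:background}

Manifolds and links are smooth and oriented, homology has integer coefficients, and $[a,b]=aba^{-1}b^{-1}$. We use three textbook facts \cite[Chapter 5]{MKS}.

\begin{itemize}
\item[(N1)] Commutators give a bilinear map $G/G_2\times G_m/G_{m+1}\to G_{m+1}/G_{m+2}$ whose image generates the target. Hence a homomorphism that is onto on $H_1$ is onto on every $G_m/G_{m+1}$ and every $G/G_m$.
\item[(N2)] A surjection between isomorphic finitely generated nilpotent groups is an isomorphism.
\item[(N3)] If $F$ is free on letters $x_i$, the degree $m$ part of the Magnus expansion $x_i\mapsto1+X_i$ embeds $F_m/F_{m+1}$ in the additive group of integer polynomials in the non-commuting variables $X_i$.
\end{itemize}

For a connected complex $X$, the map $H_2(X)\to H_2(\pi_1X)$ is onto. For a normal subgroup $N$ of $G$ contained in $G_2$, the five-term sequence \cite{Sta} reduces to a natural exact sequence
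\begin{equation}\label{eq:five}
H_2(G)\longrightarrow H_2(G/N)\longrightarrow N/[G,N]\longrightarrow0.
\end{equation}
We derive from it the two classical results that we need. For $m\ge2$, the Dwyer subgroup, indexed as in \cite{FT}, is
\[
\Phi_m(G)=\ker\big(H_2(G)\to H_2(G/G_{m-1})\big).
\]

\begin{lem}[Stallings \cite{Sta}, Dwyer \cite{Dwy}]\label{lem:SD}
Let $f\colon A\to B$ be a homomorphism inducing an isomorphism on $H_1$. For $m\ge2$ the following are equivalent: \textup{(a)} $A/A_m\to B/B_m$ is bijective; \textup{(b)} $H_2(A)/\Phi_m(A)\to H_2(B)/\Phi_m(B)$ is bijective; \textup{(c)} the latter map is onto.
\end{lem}

\begin{proof}
All three hold for $m=2$. Each condition for $m+1$ implies (a) or (c) for $m$, so by induction we may assume (a) for $m$. Then $f$ is bijective on the middle term of the natural exact sequence
\[
0\to H_2(G)/\Phi_{m+1}(G)\to H_2(G/G_m)\to G_m/G_{m+1}\to0
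\]
given by \eqref{eq:five}. So $f$ is injective on the left term, and it is onto there exactly when it is bijective on the right term. The last condition is (a) for $m+1$.
\end{proof}

Let $L=(L_0,\dots,L_\ell)$ be a link in $S^3$. For each $i$ choose a meridian $x_i$ and a $0$-framed longitude $\lambda_i$ of $L_i$, based along the same path. Let $F$ be the free group on $x_0,\dots,x_\ell$. By (N1), $F$ maps onto $G(L)/G(L)_m$.

\begin{lem}[Milnor \cite{Mil}]\label{lem:Milnor}
Let $m\ge2$, and let $w_i\in F$ represent $\lambda_i$ modulo $G(L)_m$. Then
\[
G(L)/G(L)_m=\langle x_0,\dots,x_\ell\mid[x_1,w_1],\dots,[x_\ell,w_\ell],\ F_m\rangle.
\]
\end{lem}

\begin{proof}
Write $G=G(L)$ and $G/G_m=F/R$, so that $F_m\subset R\subset F_2$. Since $H_2(F)=0$, the sequence \eqref{eq:five} for $(F,R)$ identifies $H_2(G/G_m)$ with $R/[F,R]$. The sequence for $(G,G_m)$ then reads
\[
H_2(G)\to R/[F,R]\to G_m/G_{m+1}.
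\]
By (N1), $F_m$ maps onto the right term. The left term is generated by the boundary tori of $L_1,\dots,L_\ell$, and by naturality these map to the classes of $[x_i,w_i]^{\pm1}$. Hence $R=N[F,R]$, where $N$ is the normal closure of the listed relators. Iterating gives $R\subset NF_m=N$.
\end{proof}

We need Milnor's invariants only for Theorem \ref{thm:longitude}. Suppose that those of weight less than $q$ vanish, and take $m=q$ above. Then every $w_i$ lies in $F_{q-1}$, and $\bar\mu_L(i_1\dots i_q)$ is the coefficient of $X_{i_1}\cdots X_{i_{q-1}}$ in the Magnus expansion of $w_{i_q}$. This integer is unchanged by cyclic permutations of the indices. It depends only on the sublink named by the indices, and it is zero if that sublink is a knot or an unlink \cite{Mil}.

Finally we recall Schneiderman's algebraic self-linking number $\mu(K)$ of a null-homotopic knot $K\subset M$ \cite{Sch03}. Take a generic homotopy from $K$ to an unknot. Each crossing change has a sign and a double point loop. The signed sum of these loops is $\mu(K)$, regarded in the additive group $\Z[\pi_1M]$ modulo the relations $1=0$ and $g=g^{-1}$. Up to conjugation, it does not depend on the homotopy.

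\section{Concordance and nilpotent quotients}\label{sec:concordance}

\begin{definition}[Kuzbary \cite{Kuz}]\label{def:D}
Let $\gamma\subset M$ be a knot such that every knot $K$ homologous to $\gamma$ admits a homomorphism $\psi\colon G(\gamma)\to G(K)$ that is an isomorphism on $H_1$. The Dwyer number $D(K,\gamma)$ is the supremum of those $m\ge2$ for which some such $\psi$ induces an isomorphism on $H_2/\Phi_m$.
\end{definition}

It makes no difference whether $H_2/\Phi_m$ is formed from the knot group $G$ or, as in \cite{Kuz}, from the knot exterior. Either way it is the image of $H_2(G)$ in $H_2(G/G_{m-1})$.

A concordance from $K$ to $J$ does not directly convert a homomorphism into $G(K)$ to a homomorphism into $G(J)$. So we first remove $\psi$ from the definition.

\begin{prop}\label{prop:abstract}
$D(K,\gamma)$ is the supremum of those $m$ for which $G(K)/G(K)_m$ and $G(\gamma)/G(\gamma)_m$ are isomorphic as abstract groups.
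\end{prop}

\begin{proof}
By (N1), every $\psi$ induces a surjection between these quotients. By (N2), this surjection is bijective exactly when the quotients are isomorphic. Apply Lemma \ref{lem:SD}.
\end{proof}

\invariance

\begin{proof}[Proof of Theorem \ref{thm:invariance}]
By Proposition \ref{prop:abstract}, it suffices to show that concordance and local knotting preserve the groups $G(K)/G(K)_m$.

Let $W$ be the exterior of a concordance and $E$ the exterior of the knot at either end. The pair $(M\times I,M)$ is the union of $(W,E)$ and $(S^1\times D^2)\times(I,0)$ along $T^2\times(I,0)$, so Mayer--Vietoris gives $H_*(W,E)=0$. Thus $\pi_1E\to\pi_1W$ is bijective on $H_1$ and onto on $H_2$. By Lemma \ref{lem:SD}, it is bijective on all lower central quotients.

For a knot $T\subset S^3$, the group $G(K\#T)$ is obtained from $G(K)*G(T)$ by identifying meridians. By (N1), any homomorphism from $G(T)$ to a nilpotent group has cyclic image, so it factors through $H_1(G(T))=\Z$. Hence $G(K\#T)$ and $G(K)$ have the same homomorphisms to nilpotent groups, and so the same lower central quotients.
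\end{proof}

\section{The Dwyer number in connected sums of $S^1\times S^2$}\label{sec:sums}

Every knot $K\subset M_\ell$ has a surgery link $L$, since $K$ can be pushed off the surgery solid tori. It is null-homologous exactly when $\lk(L_0,L_i)=0$ for all $i\ge1$, which we now assume. The surgeries kill $\lambda_1,\dots,\lambda_\ell$, so Lemma \ref{lem:Milnor} gives
\begin{equation}\label{eq:surgery}
G(K)/G(K)_m=\langle x_0,\dots,x_\ell\mid w_1,\dots,w_\ell,\ F_m\rangle.
\end{equation}
Here $x_0$ is a meridian of $K$ and $w_0$ represents its longitude. The map $F\to G(K)$ is an isomorphism on $H_1$, and $F$ is the group of the unknot. So the unknot may serve as $\gamma$, and its own Dwyer number is infinite. Proposition \ref{prop:abstract} and (N2) give the following test, for $d\ge2$.

\begin{itemize}
\item[$(\ast)$] If $G(K)/G(K)_{d+1}$ is the quotient of $F/F_{d+1}$ by a nontrivial subgroup of $F_d/F_{d+1}$, then $D(K)=d$.
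\end{itemize}

\longitude

\begin{proof}[Proof of Theorem \ref{thm:longitude}]
Suppose that the Milnor invariants of $L$ of weight less than $q$ vanish. Regard the $w_i$ as elements of the central subgroup $F_{q-1}/F_q$ of $F/F_q$, written additively, and let $S$ be the span of $w_1,\dots,w_\ell$. By \eqref{eq:surgery},
\[
G(K)/G(K)_q=(F/F_q)/S.
\]
Thus $D(K)\ge q-1$ and the longitude lies in $G(K)_{q-1}$. In particular, if all Milnor invariants of $L$ vanish, then (1) and (2) fail for every $q$. It therefore suffices to prove that (3) implies (1) and (2). By $(\ast)$, this amounts to showing that $S\ne0$ and $w_0\notin S$.

Let $V$ be the free abelian group on $e_0,\dots,e_\ell$. Define a $q$-linear form on $V$ by $\theta(e_{i_1},\dots,e_{i_q})=\bar\mu_L(i_1\dots i_q)$. It is nonzero by (3). Let $Z$ be the kernel of the map $V\to F_{q-1}/F_q$ sending $e_i$ to $w_i$. The form $\theta$ vanishes when its last argument lies in $Z$, and so, by cyclic symmetry, when any argument does. Hence $\theta$ is nonzero on every subgroup $V'$ with $V'+Z=V$.

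If $S=0$, we may take $V'=\langle e_0\rangle$. But $\theta$ vanishes there, because $L_0$ is a knot. If $w_0\in S$, we may take $V'=\langle e_1,\dots,e_\ell\rangle$. But $\theta$ vanishes there too, because $(L_1,\dots,L_\ell)$ is an unlink.
\end{proof}

\begin{remark}\label{rem:index}
Our normalization of $D$ is that of Proposition 3.9 and Figure 1 of \cite{Kuz}. The number called $D(K)$ in Theorems 4.5 and 4.8 there is larger by one. The shift arises because the presentation in \cite[Lemma 4.4]{Kuz} omits the relators $w_1,\dots,w_\ell$ of \eqref{eq:surgery}. It has no effect on invariance or on which knots are distinguished.
\end{remark}

We turn to the main theorem. What follows is independent of Theorem \ref{thm:longitude}.

\begin{definition}[Knotification \cite{OS}]
Let $L=(L_0,L_1)$ be a link in $S^3$. Remove the interiors of two small balls $B_0$ and $B_1$, where $B_i$ meets $L$ in a trivial arc of $L_i$. This leaves $Y\cong S^2\times I$, containing the two arcs $\alpha_i=L_i\cap Y$. Glue $\partial B_0$ to $\partial B_1$ to form $S^1\times S^2$, in such a way that each arc ends where the other begins. The resulting knot is $\kappa(L)$.
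\end{definition}

\begin{lem}\label{lem:kappa}
Let $x,y\in G(L)$ be meridians of $L_0,L_1$. Then
\[
G(\kappa(L))=\langle G(L),t\mid y=txt^{-1}\rangle,
\]
and $x$ is a meridian of $\kappa(L)$. The knot $\kappa(L)$ is null-homotopic, and $\mu(\kappa(L))=0$ if $\lk(L_0,L_1)=0$.
\end{lem}

\begin{proof}
Each $B_i\setminus L$ deformation retracts to the annulus $\partial B_i\setminus L$, so $\pi_1(Y\setminus L)=G(L)$. The complement of $\kappa(L)$ is obtained by identifying these two annuli, and the identification matches oriented meridians. Van Kampen's theorem gives the presentation.

Let $\beta$ be an arc on the gluing sphere joining the two points where $\kappa(L)$ meets it. Since $Y$ is simply connected, there is a generic homotopy in $Y$, fixing endpoints, that carries each $\alpha_i$ to a push-off of $\beta$ near $\partial B_i$. In $S^1\times S^2$ this homotopy takes $\kappa(L)$ to an unknot, and in $S^3$ it takes $L$ to a split link.

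A crossing change of $\alpha_i$ with itself has a double point loop in $Y$, and so contributes nothing to $\mu$. A crossing change between $\alpha_0$ and $\alpha_1$ has a double point loop that meets the gluing sphere once. This loop is $g^{\pm1}$, where $g$ generates $\pi_1(S^1\times S^2)$. The signed number of these crossing changes is $\pm\lk(L_0,L_1)$, so $\mu(\kappa(L))=\pm\lk(L_0,L_1)\,g$.
\end{proof}

Now let $F$ be free on $x,y$, and define $\sigma\colon F\to F$ by
\[
\sigma(x)=x,\qquad\sigma(y)=yxy^{-1}.
\]
Let $w\in F$ represent the longitude of $L_1$ modulo $G(L)_m$. By Lemmas \ref{lem:Milnor} and \ref{lem:kappa}, a homomorphism from $G(\kappa(L))$ to a group $H$ with $H_m=1$ is the same as a choice of $x,y,t\in H$ with $[y,w]=1$ and $y=txt^{-1}$. Eliminating $y$, and then renaming $t$ as $y$, we obtain
\begin{equation}\label{eq:kappa}
G(\kappa(L))/G(\kappa(L))_m\cong\langle x,y\mid\sigma([y,w]),\ F_m\rangle,
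\end{equation}
where $x$ is still a meridian.

Define $c_1=y$ and $c_{d+1}=[x,c_d]$. Then $c_d\in F_d$, and $X^{d-1}Y$ has coefficient $1$ in its Magnus expansion. By (N3), $c_d$ has infinite order in $F_d/F_{d+1}$. The next lemma is the one calculation behind the main theorem.

\begin{lem}\label{lem:sigma}
For $d\ge2$ we have $\sigma(F_d)\subset F_{d+1}$ and $\sigma(c_d)\equiv c_{d+1}^{-1}$ modulo $F_{d+2}$.
\end{lem}

\begin{proof}
Since $yxy^{-1}=c_2^{-1}x$, we have $\sigma(c_2)=[x,c_2^{-1}]\equiv c_3^{-1}$ modulo $F_4$. As $c_2$ normally generates $F_2$, both claims hold for $d=2$. They pass from $d$ to $d+1$ by (N1), because $\sigma(F_{d+1})\subset[F,\sigma(F_d)]$ and $\sigma(c_{d+1})=[x,\sigma(c_d)]$.
\end{proof}

Let $L^{(1)}$ be the positive Hopf link. For $n\ge2$, define
\[
K_n=\kappa(L^{(n-1)})\subset S^1\times S^2,\qquad L^{(n)}=\text{any surgery link for }K_n.
\]
By Lemma \ref{lem:kappa}, every $K_n$ is null-homotopic. So $L^{(n)}$ has linking number zero for $n\ge2$, and the same lemma gives $\mu(K_n)=0$ for $n\ge3$.

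\begin{prop}\label{prop:induction}
Let $n\ge2$ and $d=2n-1$. There is a surjection
\[
p\colon F/F_{d+1}\to G(K_n)/G(K_n)_{d+1}
\]
that sends $x$ to a meridian and whose kernel is the central subgroup $\langle c_d\rangle$.
\end{prop}

\begin{proof}
For the Hopf link $w=x$, and $\sigma([y,x])=\sigma(c_2)^{-1}\equiv c_3$ modulo $F_4$. So \eqref{eq:kappa} gives the case $n=2$.

Suppose that $p$ exists for $K_n$. Put $L=L^{(n)}$, and let $w\in F$ represent the longitude of $L_1$ modulo $G(L)_{d+3}$. We first show that
\begin{equation}\label{eq:w}
w\equiv c_d^{\pm1}\pmod{F_{d+1}}.
\end{equation}
By \eqref{eq:surgery}, there is a second surjection $p'\colon F/F_{d+1}\to G(K_n)/G(K_n)_{d+1}$ sending $x$ to a meridian, whose kernel is the normal closure of $w$. Lift $p(x)$ and $p(y)$ through $p'$ to obtain an endomorphism $h$ of $F/F_{d+1}$ with $p'h=p$. Both $p$ and $p'$ are isomorphisms on $H_1$, where they agree on $x$. Hence $h(x)\equiv x$ and $h(y)\equiv x^ky^{\pm1}$ modulo $F_2$, for some $k$. By (N1), $h$ is onto and $h(c_d)=c_d^{\pm1}$. Therefore
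\[
\ker p'=h(\ker p)=\langle c_d\rangle.
\]
This group is central and infinite cyclic, and $w$ normally generates it, which proves \eqref{eq:w}.

By Lemma \ref{lem:sigma}, $\sigma(w)\equiv c_{d+1}^{\mp1}$ modulo $F_{d+2}$. Since $\sigma(y)\equiv x$ modulo $F_2$, (N1) gives
\[
\sigma([y,w])\equiv[x,c_{d+1}]^{\mp1}=c_{d+2}^{\mp1}\pmod{F_{d+3}}.
\]
Now \eqref{eq:kappa}, with $m=d+3$, gives the statement for $K_{n+1}$.
\end{proof}

\realization

\begin{proof}[Proof of Theorem \ref{thm:realization}]
Fix $n\ge3$ and write $L^{(n)}=(L_0,L_1)$. Tie into $L_0$ a local copy of its reversed mirror image $-L_0$, and add $\ell-1$ split unknotted components. The result is a surgery link for a knot $P_n\subset M_\ell$. In other words, $P_n$ is the knot $K_n\#(-L_0)$, with $\ell-1$ copies of $S^1\times S^2$ summed on away from it.

The knot $L_0\#(-L_0)\subset S^3$ bounds a smooth disk in $B^4$. Attaching $0$-framed $2$-handles along the other $\ell$ components produces $\natural^\ell D^2\times S^2$, in which the same disk is properly embedded with boundary $P_n$.

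The local knot can be untied by crossing changes inside a ball, and these have trivial double point loops. We follow them by a generic homotopy of $K_n$ to an unknot, chosen to miss the small ball where the other summands are attached. Hence $P_n$ is null-homotopic, and $\mu(P_n)=0$ because $\mu(K_n)=0$.

Local knotting does not change lower central quotients, by the proof of Theorem \ref{thm:invariance}. Each extra summand adds a free generator to the knot group. So Proposition \ref{prop:induction} gives
\[
G(P_n)/G(P_n)_{2n}\cong\langle x,y,z_2,\dots,z_\ell\mid c_{2n-1},\ F_{2n}\rangle,
\]
where $F$ is now free on all $\ell+1$ letters. By $(\ast)$, $D(P_n)=2n-1$. These numbers are finite and distinct, while the unknot has infinite Dwyer number. Theorem \ref{thm:invariance} gives the last assertion.
\end{proof}

\end{document}
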